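\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Lower Bounds on the Hidden Order of Quantum Spin Ladders\\
with Ferromagnetic Rungs}
\vskip 0.4in
{\bf Abstract}
\end{center}

We prove that the hidden order of the spin $1/2$ Heisenberg ladder with
ferromagnetic rungs is never short ranged, however weak the rungs are.

The idea is to read the states $\pm1$ of the restructured
(singlet--triplet) basis as Ising spins, and to use the Lee--Yang theorem
to show that their clusters extend over every length scale.

For every rung coupling $J'>0$ the string correlation at odd distance $r$ is
at least $c/r^2$, where $c>0$ does not depend on $J'$. No gap is assumed.
The order is long ranged whenever the magnetization of an interval has bounded
variance, and a gap $\delta\le1$ gives the explicit bound $\delta^2/1320$.
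We also show that the states with perfect hidden order have the largest
coefficients among the states with the same zeros, although their total weight
decays exponentially with the length of the ladder.
Whether the ladder is gapped for all $J'>0$ is not settled here.

\vskip 0.4in
\noindent{\bf Section 1 \ Introduction}
\medskip

Quantum spin systems in low dimensions can be ordered in ways that
correlations of local operators do not reveal. The best known case is the
spin 1 chain, in which the values $1$ and $-1$ tend to alternate once the
zeros are removed. This hidden order is measured by the string correlation of
den Nijs and Rommelse \cite{dNR}. The ladder with ferromagnetic rungs joins
the spin 1 chain to two critical spin $1/2$ chains, and Hida \cite{Hida}
studied how weak the rungs may be before the spin 1 behavior is lost.
Bosonization predicts a gap and string order for arbitrarily weak
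rungs \cite{SNT}.

Munehisa and Munehisa \cite{MM} approached this question through the
coefficients of the ground state in the basis of rung singlets and triplets.
They determined magnitudes and signs of the coefficients by Monte Carlo
simulations on four rungs, and measured the total weight of the perfectly
ordered states on up to sixteen rungs. They found that the hidden order
dominates for strong rungs and is less clear for weak ones.

Rigorous knowledge is more limited. Kennedy and Tasaki \cite{KT} showed that
the string order of the spin 1 chain is at least its N\'eel order.
Tasaki \cite{T25} showed that this chain is topologically nontrivial if it is
gapped. Its gap has now been proved with the help of a computer \cite{OAI},
and the method has been carried over to other models at particular couplings,
among them a ladder with strong antiferromagnetic rungs \cite{Lu}.
Bootstrap methods certify string correlations of the spin 1 chain at finite
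distances \cite{BGC}. We know of no earlier lower bound on the string
correlation of the ladder which holds at arbitrarily large distances and for
all ferromagnetic rung couplings.

In this paper we give such a bound, and we make precise in what sense the
perfectly ordered states dominate the ground state.
Several ingredients are due to others. The sign rule in the restructured
basis is Hakobyan's \cite{Hak}; we derive it in a form suited to a ring.
Tasaki \cite{T91} described the hidden order of the spin 1 chain as
percolation of the world lines of $\pm1$. The sign of a twist operator was
introduced as an order parameter by Nakamura and Todo \cite{NT}, and was made
rigorous under a gap assumption in \cite{T25}, whose reflection argument we
use. We replace that assumption by the Lee--Yang theorem \cite{Asano,SF}, and
we convert the sign into a bound on the ordinary string correlation.
The outcome resembles the dichotomy which Aizenman and Nachtergaele
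\cite{AN} found for spin $1/2$ chains.

The model, the theorems and the basic idea are described in the next section.
Section 3 contains the proofs, and in Section 4 we discuss what remains open.

\vskip 0.4in
\noindent{\bf Section 2 \ Model and Basic idea}
\medskip

We use the Hamiltonian and the units of \cite{MM},
\begin{equation}
H=\frac12\sum_{i=1}^N\big[\vec\sigma_{a,i}\cdot\vec\sigma_{a,i+1}
+\vec\sigma_{b,i}\cdot\vec\sigma_{b,i+1}\big]
-\frac{J'}2\sum_{i=1}^N\vec\sigma_{a,i}\cdot\vec\sigma_{b,i},
\label{H}
\end{equation}
on a ring with an even number $N\ge4$ of rungs and with $J'>0$.
By the Marshall--Lieb--Mattis theorem \cite{LM} the ground state $|G\rangle$
is a unique singlet. Its coefficients in the conventional basis become
positive after multiplication by $-1$ for each down spin on an odd rung.
Hence $|G\rangle$ is even under the exchange of the two legs.
We write $E$ for its energy and $\langle\,\cdot\,\rangle$ for its expectation
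values.

On each rung we take the restructured states
\[
|1\rangle=|{\uparrow\uparrow}\rangle,\qquad
|{-1}\rangle=|{\downarrow\downarrow}\rangle,\qquad
|\oplus\rangle=\frac{|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle}{\sqrt2},\qquad
|\ominus\rangle=\frac{|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle}{\sqrt2},
\]
and expand $|G\rangle=\sum_\alpha c_\alpha|\alpha\rangle$ in their products.
The rung magnetization $m_i=(\sigma^z_{a,i}+\sigma^z_{b,i})/2$ is diagonal in
this basis. A state $\alpha$ has {\it perfect hidden order} if it contains no
$\ominus$ and its non-zero $m_i$ alternate around the ring. The quantity
measured in \cite{MM} is the sum $W_N$ of $c_\alpha^2$ over these states.
The string correlation is
\begin{equation}
O(r)=-\Big\langle m_0\exp\Big(i\pi\sum_{k=1}^{r-1}m_k\Big)m_r\Big\rangle .
\label{O}
\end{equation}
By a thermodynamic limit we mean a limit of all local expectation values
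along a sequence of even $N$.

\medskip
\noindent{\bf Theorem 1.} {\it For every $J'>0$ the following hold in every
thermodynamic limit.
\begin{itemize}
\item[(A)] $O(r)\ge c/r^2$ for all odd $r$, with $c=2^{-68}$.
\item[(B)] If $\sup_n\langle(m_1+\dots+m_n)^2\rangle<\infty$, then the
infimum of $O(r)$ over odd $r$ is positive.
\item[(C)] If the gap above $|G\rangle$ is at least $\delta$ along the
sequence, with $0<\delta\le1$, then $O(r)\ge\delta^2/1320$ for all odd $r$.
\end{itemize}}

\noindent{\bf Theorem 2.} {\it Let $J'>0$ and let $N\ge4$ be even.
\begin{itemize}
\item[(D)] Fix the positions of $\oplus$ and of $\ominus$. Among all ways of
filling the other rungs with $\pm1$, an alternating one has the largest
$|c_\alpha|$.
\item[(E)] $W_N\le2e^{-\kappa N}$, where $\kappa>0$ depends neither on $N$
nor on $J'$.
\end{itemize}}

The basic idea of Theorem 1 is to compare two ways of smoothing the ends of
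a string. Label the rungs by $-N/2<i\le N/2$. Let $r=2p-1$ and let $q\ge p$
satisfy $2q\le N-r$. Take real numbers $w_i=w_{-i}$ with $w_i=1$ for $|i|<p$
and $w_i=0$ for $|i|>q$, and put
\[
\mu=\sum_{|i|<p}m_i,\qquad x=\sum_{i=p}^qw_im_i,\qquad
y=\sum_{i=p}^qw_im_{-i}.
\]
Then $M(w)\equiv\sum_iw_im_i=\mu+x+y$.
The operator $e^{i\pi(\mu+x+y)}$ rotates the spins by an angle which rises to
$\pi$ and returns to zero. In $e^{i\pi(\mu+x-y)}$ the angle goes on to
complete a full turn. We will prove three inequalities:
\begin{gather}
\langle\cos\pi(\mu+x+y)\rangle-\langle\cos\pi(\mu+x-y)\rangle
\le2\sum_{i,j=p}^qO(i+j),\label{I}\\
\langle\cos\pi(\mu+x-y)\rangle\le0,\label{II}\\
0\le O(d)\le O(r)\qquad(r\le d\le N-r).\label{III}
\end{gather}
Together with $\cos t\ge1-t^2/2$ they give, on a finite ladder,
\begin{equation}
O(r)\ge\frac{1}{2(q-p+1)^2}\Big(1-\frac{\pi^2}2\langle M(w)^2\rangle\Big).
\label{key}
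\end{equation}
A lower bound on the hidden order thus follows from an {\it upper} bound on
the fluctuation of a smooth sum of spins. The three parts of Theorem 1
correspond to three ways of obtaining such a bound.

\vskip 0.4in
\noindent{\bf Section 3 \ Analytical results}
\medskip

\noindent{\it The signs of the coefficients.}
First let us write $H$ in the restructured basis. With
$\vec T_i=(\vec\sigma_{a,i}+\vec\sigma_{b,i})/2$ and
$\vec D_i=(\vec\sigma_{a,i}-\vec\sigma_{b,i})/2$ we have, after dropping a
constant,
\[
H=\sum_i\big[\vec T_i\cdot\vec T_{i+1}+\vec D_i\cdot\vec D_{i+1}\big]
+2J'n_\ominus ,
\]
where $n_\ominus$ counts the singlets. The operator $\vec T$ is a spin 1 on the
triplets and vanishes on $\ominus$. The non-zero elements of $\vec D$ are
given by
\[
D^z|\oplus\rangle=|\ominus\rangle,\qquad
D^\pm|\ominus\rangle=\mp\sqrt2\,|{\pm1}\rangle
\]
and their adjoints. So the diagonal part of $H$ is
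$V=\sum_im_im_{i+1}+2J'n_\ominus$. The off-diagonal part consists of the
following {\it moves} on neighboring rungs, where $\epsilon=\pm1$.
\begin{center}
\begin{tabular}{lc}
move & matrix element\\ \hline
$(\epsilon,\oplus)\leftrightarrow(\oplus,\epsilon)$, \
$(\epsilon,\ominus)\leftrightarrow(\ominus,\epsilon)$, \
$(\oplus,\ominus)\leftrightarrow(\ominus,\oplus)$ & $+1$\\
$(\oplus,\oplus)\leftrightarrow(\epsilon,-\epsilon)$, \
$(\oplus,\oplus)\leftrightarrow(\ominus,\ominus)$ & $+1$\\
$(\ominus,\ominus)\leftrightarrow(\epsilon,-\epsilon)$ & $-1$
\end{tabular}
\end{center}

Regard $1$ and $-1$ as a single species $*$, and order the three species as
$\oplus<\ominus<*$. The ground state lies in the sector where $\sum_im_i=0$
and $n_\ominus$ is even. There every species occurs an even number of times.
Let $I(\alpha)$ be the number of pairs of rungs $1\le i<j\le N$ whose species
are in strictly decreasing order, let $n_\oplus$ count the states $\oplus$,
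and put
\[
\eta_\alpha=(-1)^{I(\alpha)+n_\oplus/2}.
\]
Moving the first rung to the end changes $I$, modulo 2, by the number of rungs
of the other two species, which is even. So $\eta_\alpha$ is invariant under
rotations of the ring, and it suffices to consider moves on an inner bond.
A move in the first line of the table changes $I$ by one. The other moves
change $I$ by an even number, and only those in the second line change
$n_\oplus$, by two. Therefore, in the basis $\eta_\alpha|\alpha\rangle$,
\begin{equation}
H=V-A,
\label{VA}
\end{equation}
where $A$ has the element $+1$ for every move.

Every state of the sector can be brought to
$|\alpha_0\rangle=|\oplus\cdots\oplus\rangle$ by moves: one shifts two singlets,
or two successive non-zero values of opposite sign, next to each other and
converts them. The Perron--Frobenius theorem then gives
$c_\alpha=\eta_\alpha a_\alpha$ with $a_\alpha>0$, up to an overall phase. This
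is the sign rule of \cite{Hak}. For $N=4$ the sector has 38 states, which is
the number of non-zero coefficients reported in \cite{MM}.

\medskip
\noindent{\it Hidden Ising spins.}
Now expand $\langle\alpha_0|e^{-2\beta H}|\alpha_0\rangle$ in powers of $A$.
The result is a sum over {\it histories} $\alpha(t)$, $-\beta\le t\le\beta$,
which begin and end at $\alpha_0$ and make moves at times $t_1<\dots<t_n$.
A history has the positive weight
\begin{equation}
\exp\Big(-\int V(\alpha(t))\,dt\Big)\,dt_1\cdots dt_n .
\label{weight}
\end{equation}
As $\beta\to\infty$ the distribution of $\alpha(0)$ tends to $c_\alpha^2$.

The {\it skeleton} of a history is what remains when $\pm1$ are replaced
by $*$. In a skeleton the symbols $*$ hop, and are created and annihilated in
pairs, so they form closed lines. Attach to the bond $(i,i+1)$ a sign $Z_i(t)$
which starts at $+1$ and is reversed by each move on this bond that involves
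a $*$. Such a move changes the parity of both $m_i$ and $m_{i+1}$. Hence
$Z_{i-1}Z_i=(-1)^{m_i}$ at all times. The signs $Z_i$ depend only on the
skeleton. We define the hidden spins
\[
\tau_i=m_iZ_{i-1}.
\]
If two neighboring rungs both carry a $*$, then
\begin{equation}
\tau_i\tau_{i+1}=-m_im_{i+1}.
\label{ferro}
\end{equation}
In particular a pair $(\epsilon,-\epsilon)$ is created or annihilated with equal
hidden spins. A hop keeps both $m$ and the sign $Z$ immediately to the left of
the $*$, so it keeps $\tau$. Thus $\tau$ is constant on each line. Conversely,
any choice of one sign for each line gives a history with the given skeleton.

By (\ref{weight}) and (\ref{ferro}), for a fixed skeleton these signs form a
ferromagnetic Ising model without field. The coupling $K_{\gamma\gamma'}$ of two
lines is the total time that their segments spend on neighboring rungs.
We use the random cluster representation of this model \cite{FK,ES}.
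Two lines with equal signs are joined with probability
$1-e^{-2K_{\gamma\gamma'}}$. Given the skeleton and the resulting clusters, the
clusters carry independent fair signs.

Write $i\leftrightarrow j$ if at time $0$ the rungs $i$ and $j$ are occupied by
lines of the same cluster. For $i<j$ we have
$\tau_i\tau_j=-m_im_j(-1)^{m_{i+1}+\dots+m_{j-1}}$, so that
\begin{equation}
O(j-i)=\lim_{\beta\to\infty}{\rm Prob}(i\leftrightarrow j).
\label{conn}
\end{equation}
In particular $O(d)\ge0$.

We can now prove (\ref{I}). Since $\mu$ is an integer,
\[
\cos\pi(\mu+x+y)-\cos\pi(\mu+x-y)=-2(-1)^\mu\sin\pi x\,\sin\pi y .
\]
Condition on the skeleton and the clusters. Then $(-1)^\mu$ is fixed.
Suppose that at time $0$ no cluster meets both $[p,q]$ and $[-q,-p]$.
Reversing all the clusters which meet $[p,q]$ sends $x$ to $-x$ and leaves $y$
unchanged, so the conditional average of the right-hand side vanishes.
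In the opposite case it is at most 2. The probability of that case is at most
$\sum_{i,j=p}^q{\rm Prob}(-j\leftrightarrow i)$, and (\ref{conn}) gives (\ref{I}).

\medskip
\noindent{\it The sign of the twist.}
Next we prove (\ref{II}). Let $|\nu\rangle$ be the N\'eel state with
$m_i=(-1)^i$. For each of the $2N$ spins $s$ put $n_s=0$ if it points as in
$|\nu\rangle$ and $n_s=1$ otherwise. The Lee--Yang theorem of Asano
\cite{Asano} and of Suzuki and Fisher \cite{SF} gives
\begin{equation}
P(z)\equiv\sum_{n}\langle n|e^{-\beta H}|n\rangle\prod_sz_s^{n_s}\ne0
\qquad\hbox{if all }|z_s|<1 .
\label{LY}
\end{equation}

Let us check that it applies to (\ref{H}). To a two-spin factor of the
Suzuki--Trotter product one associates the polynomial whose coefficients are
its matrix elements, with variables $z_1,z_2$ for the incoming and $z_1',z_2'$
for the outgoing spins. Up to a positive constant this is
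\begin{align*}
&(1+z_1z_1')(1+z_2z_2')+t\,(1+z_1z_2')(1+z_2z_1')&&\hbox{on a rung},\\
&(1+z_1z_1')(1+z_2z_2')+t\,(1-z_1z_2)(1-z_1'z_2')&&\hbox{on a leg},
\end{align*}
with $t>0$. The ratio of the two products is the cross ratio
$(u_1-v_1)(u_2-v_2)/[(u_1-v_2)(u_2-v_1)]$, where $(u_1,u_2,v_1,v_2)$ is
$(z_1,z_2,-1/z_1',-1/z_2')$ on a rung and $(z_1,-z_2',-1/z_1',1/z_2)$ on a leg.
A negative cross ratio means that the four points lie on a circle on which
$u_1,u_2$ separate $v_1,v_2$. This is impossible when $u_1,u_2$ lie inside the
unit circle and $v_1,v_2$ outside. So both polynomials are free of zeros in the
unit polydisc. Asano's contraction joins the factors without creating zeros
there. Hurwitz's theorem allows us to set the intermediate variables to one and
to take the Trotter limit, because the value at $z=0$ stays positive.
This gives (\ref{LY}).

Put $U=e^{i\pi(\mu+x-y)}$ and ${\cal N}=\sum_sn_s$, and consider the polynomial
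\[
F(\zeta)={\rm tr}\big(e^{-\beta H}\,U\,\zeta^{\cal N}\big).
\]
The reflection $i\to-i$ commutes with $H$ and ${\cal N}$. It preserves the
integer $\mu$ and exchanges $x$ with $y$, so it sends $U$ to $U^\dagger$.
Therefore $F(\zeta)$ is real for real $\zeta$.
In $|\nu\rangle$ we have $x=y$, and $\mu$ is odd. Hence
$U=-\prod_se^{i\varphi_sn_s}$ with real angles $\varphi_s$, and
\[
F(\zeta)=-P\big((\zeta e^{i\varphi_s})_s\big).
\]
This is negative at $\zeta=0$, and by (\ref{LY}) it does not vanish for
$0\le\zeta<1$. It follows that $F(1)\le0$. Dividing by ${\rm tr}\,e^{-\beta H}$
and letting $\beta\to\infty$ we obtain (\ref{II}).

\medskip
\noindent{\it Reflection positivity.}
The inequality (\ref{III}) and the fluctuation bound below come from reflections
through the legs \cite{DLS,FILS}. Cut the ring into the halves $1\le i\le N/2$
and $1-N/2\le i\le0$. Let $\vartheta$ be the antilinear multiplicative map with
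$\vartheta(\vec\sigma_{c,i})=-\vec\sigma_{c,1-i}$ for $c=a,b$. Then
\[
H=H_++\vartheta(H_+)-\frac12\sum_{s}\sum_{\lambda=x,y,z}
\sigma_s^\lambda\,\vartheta(\sigma_s^\lambda),
\]
where $H_+$ acts on the first half and $s$ runs over its four end spins.
Each rung lies within one half, so the sign of $J'$ plays no role.
Expanding in the last term shows that $\langle B\,\vartheta(B)\rangle\ge0$ for
every operator $B$ on the first half.

For $B_k=m_k\exp(i\pi\sum_{l=1}^{k-1}m_l)$ we have
$\langle B_k\vartheta(B_l)\rangle=O(k+l-1)$, and the Schwarz inequality gives
\begin{equation}
O(k+l-1)^2\le O(2k-1)\,O(2l-1)\qquad(1\le k,l\le N/2).
\label{CS}
\end{equation}
With $l=k+2$ this shows that $O(1),O(3),\dots,O(N-1)$ is a convex sequence.
It is symmetric, $O(d)=O(N-d)$, because $\sum_im_i=0$. This proves (\ref{III})
for odd $d$. The case $l=k+1$ of (\ref{CS}) then proves it for even $d$.
We have now established (\ref{key}).

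\medskip
\noindent{\it Fluctuations of the magnetization.}
We need two bounds on the vector $M(v)|G\rangle$ for a real profile $v$.
This vector is orthogonal to $|G\rangle$, since $\langle m_i\rangle=0$.

The first is the usual sum rule. An exchange of two spins on a leg between the
rungs $i$ and $i+1$ changes $M(v)$ by $\pm(v_{i+1}-v_i)$. The exchange term
$(\sigma^x\sigma^x+\sigma^y\sigma^y)/2$ has norm one, and there are two legs.
Therefore
\begin{equation}
\langle M(v)(H-E)M(v)\rangle=\frac12\langle[M(v),[H,M(v)]]\rangle
\le\sum_i(v_{i+1}-v_i)^2 .
\label{fsum}
\end{equation}

The second is Gaussian domination \cite{DLS,KLS}. Write the term
$\sigma^z_{c,i}\sigma^z_{c,i+1}/2$ of $H$ as
$(\sigma^z_{c,i}+\sigma^z_{c,i+1})^2/4$ minus a constant, and subtract a real
number $b_i$ inside the square on both legs. This gives
\[
H(b)=H-\sum_ib_i(m_i+m_{i+1})+\frac12\sum_ib_i^2 .
\]
Let $E(b)$ be its lowest eigenvalue. The reflection inequality of
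\cite{DLS,FILS} states that $2E(b)\ge E(b^+)+E(b^-)$. Here $b^\pm$ agrees with
$b$ on one half of the ring, is its mirror image with reversed sign on the
other half, and vanishes on the two bonds between the halves.

Since $E(b)\to\infty$ for large $b$, we may choose a minimizer with as many
zeros as possible. If one of its entries were non-zero we could cut the ring
there. Both $b^\pm$ would be minimizers, and one of them would have more zeros.
Hence $E(b)\ge E(0)$ for all $b$. At second order in $b$ this reads
\begin{equation}
\langle M(v)(H-E)^{-1}M(v)\rangle\le\frac12\sum_ib_i^2
\qquad\hbox{if }v_i=b_{i-1}+b_i .
\label{GD}
\end{equation}

\medskip
\noindent{\it Proof of Theorem 1.}
In what follows $r$ and $w$ are fixed first, and $N$ is taken large afterwards.

For (A) let $L$ be even, and let $t^L$ be the trapezoid which equals 1 for
$|i|\le L$ and falls linearly to 0 at $|i|=2L$. For this profile the right-hand
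side of (\ref{fsum}) is $2/L$. Moreover $t^L_i=b_{i-1}+b_i$, where $b$ rises
from $0$ to $1/2$ by steps of $1/L$ at every second rung, stays at $1/2$, and
returns to $0$ in the same way. Since $0\le b_i\le1/2$ and $\sum_ib_i=3L/2$, the
right-hand side of (\ref{GD}) is at most $3L/8$. For $L\le L'$ we apply
(\ref{GD}) to $t^L$ and (\ref{fsum}) to $t^{L'}$. The Schwarz inequality gives
\[
|\langle M(t^L)M(t^{L'})\rangle|\le\sqrt{\frac{3L}8\cdot\frac2{L'}}
=\frac{\sqrt3}2\sqrt{\frac L{L'}} .
\]
Trapezoids of very different sizes are thus almost uncorrelated. As in proofs of
the Mermin--Wagner theorem, we spread $w$ over many scales:
\[
w=\frac1{16}\sum_{j=0}^{15}t^{L_j},\qquad L_j=4^j(r+1).
\]
This profile is admissible in (\ref{key}), with $q-p+1\le2^{32}r$, and
\[
\frac{\pi^2}2\langle M(w)^2\rangle
\le\frac{\pi^2}2\cdot\frac1{16^2}\cdot\frac{\sqrt3}2\sum_{j,l=0}^{15}2^{-|j-l|}
\le\frac{3\sqrt3\,\pi^2}{64}<\frac78 .
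\]
So (\ref{key}) gives $O(r)\ge2^{-68}/r^2$.

For (B) and (C) let $w$ fall linearly from 1 at $|i|=p-1$ to 0 at
$|i|=p-1+\ell$, where $\ell\ge2$. Then we can take $q-p+1=\ell-1$, independently
of $r$.

Under the hypothesis of (C), the bound (\ref{fsum}) gives
$\langle M(w)^2\rangle\le2/(\ell\delta)$. Let $\ell$ be the smallest integer not
less than $3\pi^2/(2\delta)$. The bracket in (\ref{key}) is then at least $1/3$,
and
\[
O(r)\ge\frac1{6(\ell-1)^2}\ge\frac{2\delta^2}{27\pi^4}>\frac{\delta^2}{1320}.
\]

For (B), the limit state is translation invariant, so that
$\langle m_0m_n\rangle=\int e^{ikn}d\rho(k)$ with a positive measure $\rho$ on
$(-\pi,\pi]$. We have
\[
\langle(m_1+\dots+m_n)^2\rangle=\int\frac{\sin^2(nk/2)}{\sin^2(k/2)}\,d\rho(k).
\]
If this is bounded, $\rho$ has no atom at $k=0$. Averaging over $n$ and using
Fatou's lemma, we find $\int d\rho(k)/\sin^2(k/2)<\infty$.
The difference $w_{i+1}-w_i$ equals $1/\ell$ on $\ell$ successive bonds,
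$-1/\ell$ on $\ell$ other successive bonds, and zero elsewhere. Hence
\[
\langle M(w)^2\rangle\le\int
\Big(\frac{\sin(\ell k/2)}{\ell\sin(k/2)}\Big)^2\frac{d\rho(k)}{\sin^2(k/2)} .
\]
The right-hand side does not depend on $r$, and it tends to zero as
$\ell\to\infty$ by dominated convergence. Fix $\ell$ so that it is at most
$1/\pi^2$. Then (\ref{key}) gives $O(r)\ge1/(4\ell^2)$ for all odd $r$.
This completes the proof of Theorem 1.

\medskip
\noindent{\it Proof of Theorem 2.}
Finally we turn to the individual coefficients. Up to a factor independent of
$\alpha$, the magnitude $a_\alpha$ is the limit of
$e^{\beta E}\langle\alpha|e^{-\beta H}|\alpha_0\rangle$, with $H$ in the form
(\ref{VA}). We expand this in histories as before. Some lines are now open, with
both ends at the final time.

All the states compared in (D) have the same set of skeletons. For one skeleton,
the contribution to $\alpha$ is a weight independent of $\alpha$, times the
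probability that the hidden spins at the final time are $\tau_i=m_iZ_{i-1}$.
Given the clusters, let $k$ of them reach the final time. This probability is
then $2^{-k}$ if the prescribed spins are constant on each cluster, and zero
otherwise. The prescribed spins are all equal exactly when the non-zero $m_i$
alternate, and in that case the first alternative always holds.
Summing over clusters and skeletons proves (D).

For (E) we return to the two-sided histories. Let $\beta\to\infty$ and keep only
the times $|t|\le\varepsilon=10^{-3}$. The probability of a history is
(\ref{weight}) multiplied by
$e^{2\varepsilon E}a_{\alpha(-\varepsilon)}a_{\alpha(\varepsilon)}$.
At most three moves are possible on a bond, so $\|A\|\le3N$. If $n$ is the number
of moves, the average of $2^n$ is
\[
\langle a|e^{-2\varepsilon(H-E-A)}|a\rangle\le e^{6\varepsilon N}.
\]
We may assume $N\ge6$, the case $N=4$ being trivial for small $\kappa$. Choose
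$K=\lfloor N/5\rfloor\ge N/9$ blocks of four successive rungs, with at least one
rung between any two blocks. Then
\[
{\rm Prob}(n\ge K/2)\le2^{-K/2}e^{6\varepsilon N}\le e^{-0.03N}.
\]

Call a block quiet if there is no move on its three inner bonds or its two outer
bonds. Let ${\cal G}$ be the set of histories with $n<K/2$ for which $\alpha(0)$
has perfect hidden order. Such a history has at least $K/2$ quiet blocks. Each of
them consists of triplets with total magnetization $0$, $1$ or $-1$. Moves among
triplets on the inner bonds connect all triplet states of a block with the same
total magnetization. For each possible content of the block we can therefore fix
a sequence of such moves which leads to
\[
(1,1,-1,-1),\qquad(1,1,-1,\oplus)\qquad\hbox{or}\qquad(-1,-1,1,\oplus).
\]

In any subset of the quiet blocks, insert this sequence during
$(-\varepsilon,0)$ and its reverse during $(0,\varepsilon)$. The end states and
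$n_\ominus$ are unchanged. Each modified block changes $V$ by at most 10.
After integration over the new times it multiplies the weight by at least a
constant $c_0>0$, which depends neither on $N$ nor on $J'$.
The modified blocks are exactly those which violate the alternation internally
at time $0$. So the subset and the original history can be recovered from the new
history. Summing over subsets gives $(1+c_0)^{K/2}\,{\rm Prob}({\cal G})\le1$, and
\[
W_N\le e^{-0.03N}+(1+c_0)^{-N/18}.
\]
This proves (E).

\vskip 0.4in
\noindent{\bf Section 4 \ Discussions}
\medskip

In this paper we have bounded the hidden order of the ladder from below for all
ferromagnetic rung couplings, including the weak ones at which the simulations
of \cite{MM} were inconclusive. No range of $J'>0$ can be occupied by a phase in
which the string correlation decays exponentially, or indeed faster than
$r^{-2}$. At each $J'$ there are only two possibilities. Either the string order
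is long ranged, or the ladder is gapless, the magnetization of an interval has
unbounded variance, and the string correlation obeys the power-law bound (A).

Theorem 2 explains the observations of \cite{MM} on individual coefficients and
limits their extrapolation. The perfectly ordered states are the leading ones,
in the sense of (D), at every length and every $J'>0$. Their total weight $W_N$
nevertheless tends to zero even for very strong rungs, because local defects
occur with a positive density. So a large value of $W_N$ is a property of short
ladders, and the hidden order of a long ladder has to be read from $O(r)$.
By (\ref{key}) it can also be bounded through the two-point function of the
$m_i$, which the frequencies measured in \cite{MM} determine.

We should say plainly what has not been proved. We have not shown that the
ladder is gapped for every $J'>0$, and we have not excluded the second
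possibility above. Long-range order is therefore obtained only under the
hypothesis of (B) or (C), whereas (A), (D) and (E) are unconditional.
The constants are far from optimal, and we do not expect the exponents in (A)
and (C) to be sharp. The restriction to odd $r$ comes from the use of
reflection positivity in (\ref{III}).

The proof uses the ferromagnetic sign of the rungs through the Lee--Yang
theorem, and it uses the fact that the lines of $\pm1$ do not cross in order to
define the hidden spins. An extension to wider ladders or to higher spins would
need a substitute for the latter property.

\end{document}
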